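\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\CW}{C_{\mathcal W}}
\newcommand{\avg}{\operatorname{avg}\nolimits}
\newcommand{\osc}{\operatorname{osc}\nolimits}
\newcommand{\Lip}{\operatorname{Lip}}
\numberwithin{equation}{section}

\begin{document}

\title{The large deviations of sparse networks of integrate and fire neurons}
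\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the large deviations of networks of stochastic integrate-and-fire (IF) neurons with deterministic, possibly very sparse connections. The weights are only assumed to be small, with bounded row and column sums, as in the mean-field limit of Jabin and Zhou. We prove that the empirical measure of the trajectories satisfies a large deviation principle if and only if the connectivity matrices are action convergent in the sense of Backhausz and Szegedy. This condition always holds along a subsequence. The rate function is given by an entropy formula and in turn determines the limit of the network. It is not determined by the tree observables that govern the mean-field limit. For leaky neurons we also obtain the large deviations of the time-averaged activity, over arbitrarily long times and at any coupling strength. The proofs rest on a variational formula for finite networks, which holds for soft thresholds with or without diffusion, and for noisy hard thresholds with filtered synapses.
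\end{abstract}

\tableofcontents

\section{Introduction}

This article computes the probability of rare collective events in large networks of integrate-and-fire (IF) neurons whose connections are deterministic, sparse and otherwise arbitrary. The typical behavior of such networks was found by Jabin and Zhou \cite{JZ}, who showed that it is governed by a family of observables indexed by trees. Their result is a law of large numbers. About a population burst in a quiet network, or a spontaneous change of activity pattern, it only says that the event is unlikely.

How unlikely it is depends on the network in a different way. A rare event is realized at the lowest possible cost, and the cheapest way may be to disturb only a well chosen part of the population. Two questions therefore arise together: what is the rate function, and which notion of limit of sparse networks does it depend on?

We answer both. The large deviation principle holds exactly when the networks converge in the sense of \emph{action convergence}, a graph limit theory that was introduced in \cite{BS} for unrelated reasons. The rate function and the limit of the network determine each other.

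\subsection{An IF network with sparse connections}\label{sec:model}

Neuron $i\in\{1,\dots,N\}$ has a membrane potential $X^i_t$ and a spike count $S^i_t$, which solve
\begin{equation}\label{eq:IF}
\begin{aligned}
\rd X^i_t&=\mu(X^i_t)\,\rd t+\sigma\,\rd B^i_t+\sum_j w_{ij}\,\rd S^j_t-X^i_{t-}\,\rd S^i_t,\\
S^i_t&=\int_0^t\!\int_0^\infty \one\{u\le \nu(X^i_{s-})\}\,\mathbf N^i(\rd u,\rd s).
\end{aligned}
\end{equation}
The Brownian motions $B^i$ and the standard Poisson measures $\mathbf N^i$ are independent. Thus neuron $j$ fires at rate $\nu(X^j)$, is reset to $0$, and moves the potential of neuron $i$ by $w_{ij}$. We write $W_N=(w_{ij})$, where $N$ runs through an infinite set of integers, and we make the following assumptions throughout.

\begin{itemize}
\item The functions $\mu,\nu$ are Lipschitz, $0<\nu_-\le\nu\le\nu_+<\infty$, and $\sigma\ge0$.
\item Unless stated otherwise, the $X^i_0$ are i.i.d.\ with an arbitrary law $f_0$, and independent of the noises.
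\item The weights are real, $w_{ii}=0$, and for a constant $\CW$,
\begin{equation}\label{eq:scaling}
\max_i\sum_j|w_{ij}|\le \CW,\qquad \max_j\sum_i|w_{ij}|\le \CW,\qquad \bar w_N:=\max_{i,j}|w_{ij}|\to0 .
\end{equation}
\end{itemize}
Condition \eqref{eq:scaling} is the scaling of \cite{JPS,JZ}. It allows any signs, any geometry, and degrees that diverge as slowly as one likes. Unlike \cite{JZ} we allow $\sigma=0$, but we need a positive spontaneous rate $\nu_-$.

For identical weights, mean-field limits of soft-threshold neurons were obtained in \cite{DGLP,FL}, and hard thresholds were treated in \cite{DIRT,IT}. For non-identical weights, laws of large numbers are now available in great generality. We mention the tree observables of \cite{JPS,JZ}, the graphop limits of \cite{GK}, and the sharp entropy estimates of \cite{LYZ}. A central limit theorem for diffusions on deterministic graphs of degree much larger than $\sqrt N$ was proved recently in \cite{SY}.

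Less is known about large deviations. The exchangeable theory goes back to \cite{DG,DPdH}; see \cite{GZ} for Hawkes processes. It was extended to Erd\H os--R\'enyi and inhomogeneous random graphs in \cite{CDG,OR,Mac}, while \cite{DM} studies deviations caused by the randomness of the graph. In these works the network is compared with a graphon. A sequence satisfying \eqref{eq:scaling} need not be close to any graphon, as rings with short-range connections already show. We know of no earlier large deviation principle for general sequences of this kind.

\subsection{The entropy cost for exchangeable systems}\label{sec:single}

We first fix some notation. Let $T>0$. A \emph{counting path} is a nondecreasing c\`adl\`ag path on $[0,T]$ that starts at $0$ and moves only by jumps of size one. Let $E$ be the closed subset of the Skorokhod space $D([0,T];\R^2)$ made of the pairs $(x,s)$ in which $s$ is a counting path. We write $d_E$ for the Skorokhod distance, $\|h\|_t=\sup_{s\le t}|h_s|$, $\|h\|=\|h\|_T$, and $\avg_i=\frac1N\sum_{i=1}^N$. Our object of study is
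\[
\pi_N=\avg_i\,\delta_{(X^i,S^i)}\in\cP(E),
\]
where $\cP(E)$ carries the weak topology. Recall that $\pi_N$ satisfies the \emph{large deviation principle} (LDP) at speed $N$ with rate function $I$ if
\[
\limsup\tfrac1N\log\PP(\pi_N\in \mathcal C)\le-\inf_{\mathcal C} I,\qquad
\liminf\tfrac1N\log\PP(\pi_N\in \mathcal O)\ge-\inf_{\mathcal O} I
\]
for all closed $\mathcal C$ and open $\mathcal O$. The rate function is \emph{good} if its sublevel sets are compact.

A single neuron is described by a triple $\omega=(x,B,S)$ made of an initial value, a continuous path and a counting path. Let $\Omega$ be the Polish space of these triples. Given a c\`adl\`ag \emph{input} $h$ with $h_0=0$, let $X(\omega,h)$ solve
\begin{equation}\label{eq:pathwise}
X_t=x+\int_0^t\mu(X_s)\,\rd s+\sigma B_t+h_t-\int_{(0,t]}X_{s-}\,\rd S_s,
\end{equation}
and put $Z(\omega,h)=(X(\omega,h),S)\in E$. Let $P^h\in\cP(\Omega)$ be the law of $\omega$ for an isolated neuron with input $h$. Under $P^h$, $x$ has law $f_0$, $B$ is a Brownian motion, and $S$ has intensity $\nu(X_{t-})$. For $q\in\cP(\Omega)$ we define the mean spike count $m(q)_t=\int S_t\,\rd q$. Finally $H(\cdot\,|\,\cdot)$ is the relative entropy.

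Suppose that $w_{ij}=b/N$ for all $i\ne j$. If the neurons behave according to a law $q$, each of them receives the input $b\,m(q)$. In the classical theory the cost of this behavior is $H(q\,|\,P^{b\,m(q)})$ per neuron. In a general network, different groups of neurons may follow different laws. The input of a neuron then depends on how its synapses are distributed among the groups.

\subsection{The profiles of a non-exchangeable network}

The next definition records these distributions for all possible choices of the groups. We identify the color $a\in\{1,\dots,k\}$ with the unit vector $e_a\in\R^k$. Let $\sD$ be the Wasserstein distance on $\cP(\R^k\times\R^k)$ for the cost $\min(1,|\cdot|_1)$. Let $\cM_k$ be the compact set of probability measures on $\{e_1,\dots,e_k\}\times\{z:|z|_1\le\CW\}$.

\begin{defi}\label{def:profile}
For a coloring $c:\{1,\dots,N\}\to\{1,\dots,k\}$, set
\[
z_i(a)=\sum_{j:\,c(j)=a}w_{ij},\qquad \theta_{N,c}=\avg_i\,\delta_{(e_{c(i)},z_i)}\in\cM_k .
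\]
The $k$-\emph{profile} $\Theta_k(W_N)$ is the set of all $\theta_{N,c}$. The sequence $W_N$ is \emph{action convergent} if, for every $k$, $\Theta_k(W_N)$ converges in the Hausdorff distance to a compact set $\Theta_k\subset\cM_k$.
\end{defi}

By compactness and a diagonal argument, every sequence has an action convergent subsequence.

The notion is due to Backhausz and Szegedy \cite{BS}, and it extends the local-global convergence of \cite{HLS}. Their definition uses the empirical laws of $(v,W_Nv)$ for all $v\in[-1,1]^{N\times k}$. Under \eqref{eq:scaling} the two definitions agree. In one direction, round $v$ to a finite grid and use the row sums. In the other, round the rows of $v$ to unit vectors and use the column sums. We only use Definition~\ref{def:profile} below.

\begin{defi}\label{def:rate}
For $\theta\in\cM_k$ and laws $q=(q_1,\dots,q_k)$ on $\Omega$ with $H(q_a|P^0)<\infty$, set $h^z=\sum_a z(a)\,m(q_a)$ and
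\[
\cJ(\theta,q)=\int H\big(q_a\,|\,P^{h^z}\big)\,\theta(\rd a,\rd z),\qquad
\pi(\theta,q)=\int Z(\cdot,h^z)_\#q_a\;\theta(\rd a,\rd z).
\]
The \emph{rate function} associated with the limiting profiles $(\Theta_k)$ is the lower semicontinuous envelope of
\begin{equation}\label{eq:rate}
\pi\longmapsto\inf\big\{\cJ(\theta,q):\ k\ge1,\ \theta\in\Theta_k,\ \pi(\theta,q)=\pi\big\}.
\end{equation}
\end{defi}

In words, one splits the network into groups and prescribes a law for each group. Each neuron then pays the entropy of its law, relative to what it would do spontaneously under the resulting input.

\subsection{Main results}

\begin{thm}\label{thm:main}
Under the assumptions of Section~\ref{sec:model}, and for any fixed $\mu,\nu,\sigma,f_0,T$, the following are equivalent.
\begin{enumerate}
\item[(i)] The sequence $W_N$ is action convergent.
\item[(ii)] The empirical measure $\pi_N$ satisfies the LDP at speed $N$ with some rate function.
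\end{enumerate}
In that case the LDP holds with the good rate function $I$ of Definition~\ref{def:rate}. Moreover, two sequences of networks have the same rate function if and only if they have the same limiting profiles.
\end{thm}

In particular, the LDP for one neuron model and one time horizon implies the LDP for all of them. The theorem also tells exactly when the classical exchangeable theory applies to a sparse network.

\begin{cor}\label{cor:universal}
Let $|b|\le\CW$. Then $\pi_N$ satisfies the same LDP as for the weights $w_{ij}=b/N$, $i\neq j$, if and only if
\begin{equation}\label{eq:discrepancy}
\max_{U\subset\{1,\dots,N\}}\ \avg_i\Big|\sum_{j\in U}w_{ij}-b\,\frac{|U|}N\Big|\to0 .
\end{equation}
\end{cor}

The situation is very different for the law of large numbers. Take a $d_N$-regular graph with weight $b/d_N$ on each edge, where $d_N\to\infty$. For a connected motif $G$, the weighted density $\frac1N\sum_{(i_u)}\prod_{uv\in G}w_{i_ui_v}$ equals $b^{\#\text{edges}}$ if $G$ is a tree, and is $O(\bar w_N)$ otherwise. All these networks therefore have the same limiting tree observables in the sense of \cite{JZ}, and the same mean-field limit.

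Two examples are \emph{rings}, in which each neuron is joined to its $d_N=o(N)$ nearest neighbors on a cycle, and \emph{expanders}, for which all adjacency eigenvalues but the largest are $o(d_N)$ in modulus. The number of active neurons is already enough to tell them apart.

\begin{prop}\label{prop:example}
For every integer $K\ge2$ there are $b>0$ and a neuron model with the following property. Let $\mathcal A_N$ be the event that a fraction at least $3/(5K)$ of the neurons fire during $[0,1]$. Then, for some $\kappa_0>0$,
\[
\PP_{\rm ring}(\mathcal A_N)\ge e^{-\kappa_0N-o(N)},\qquad
\PP_{\rm expander}(\mathcal A_N)\le e^{-(K/5)\kappa_0N+o(N)} .
\]
\end{prop}

Our second theorem removes the restriction to bounded times. It needs no smallness of the coupling and no stability of the mean-field dynamics. Let $I_L$ be the rate function of Theorem~\ref{thm:main} for the horizon $L\in\mathbb N$ and $f_0=\delta_0$. For $\rho\ge0$ set
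\[
\varphi_L(\rho)=\frac1L\inf\Big\{I_L(\pi):\int s_L\,\pi(\rd x,\rd s)=L\rho\Big\},
\]
and let $\varphi_L^{**}$ be the convex envelope of $\varphi_L$.

\begin{thm}\label{thm:long}
Assume that $W_N$ is action convergent and that $\mu'\le-\gamma<0$ a.e. Allow the initial data to be correlated, provided they are independent of the noises and $\sup_N\frac1N\log\E\exp(p\sum_i|X^i_0|)<\infty$ for all $p>0$.

Then, as $L\to\infty$, $\varphi_L^{**}$ converges locally uniformly on $[0,\infty)$ to a finite convex function $\varphi$. For every sequence $T_N\to\infty$, the mean firing rate
\[
\rho_N=\frac1{NT_N}\sum_iS^i_{T_N}
\]
satisfies the LDP at speed $NT_N$ with the good rate function $\varphi$.
\end{thm}

Finally, the direct part of Theorem~\ref{thm:main} extends to hard thresholds, which are outside the scope of \cite{JZ}. Fix a threshold $x_F>0$, a refractory time $\tau_r>0$, and a synaptic kernel $\kappa\in C^2([0,\infty))$ with $\kappa(0)=0$. Let $\mu$ be Lipschitz, $\sigma>0$ and $f_0((-\infty,x_F))=1$. Outside its refractory periods, neuron $i$ follows
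\begin{equation}\label{eq:hard}
\rd X^i_t=\Big(\mu(X^i_t)+\sum_jw_{ij}\int_0^t\kappa(t-s)\,\rd S^j_s\Big)\rd t+\sigma\,\rd B^i_t .
\end{equation}
When it reaches $x_F$, it fires and is held at $0$ for a time $\tau_r$.

\begin{thm}\label{thm:hard}
For the model \eqref{eq:hard}, action convergence of $W_N$ implies the LDP for $\pi_N$. The good rate function is that of Definition~\ref{def:rate}, with $\Omega$, $Z$ and $P^h$ as in Section~\ref{sec:gibbs-proof}.
\end{thm}

For both models we also obtain the mean-field limit with exponentially small error probability, without any convergence assumption on $W_N$ (Corollary~\ref{cor:LLN}).

The proofs rely on two main ideas.
\begin{itemize}
\item We reveal the trajectories of a small random sample of neurons. Whatever rare event is imposed, the sample predicts the input of almost every neuron, and this reduces the problem to product laws. Such reductions are the theme of nonlinear large deviations \cite{CD}, and were proved for Potts models with small weights in \cite{BM}. Conditioning on a random sample is borrowed from \cite{AKK,Mo,JKR}. Here it is carried out on path space and in the uniform norm, which is what the resets require.
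\item We read the profiles from the rate function. A synchronous volley of duration $\delta$ costs $\log(1/\delta)$ per neuron, whereas imitating its effect on the potentials by noise costs a multiple of $1/\delta$. Links between graph limits and the large deviations of random colorings are known for $L^p$ graphons \cite{BCCZ} and were proposed for bounded degrees in \cite{BCG}. Here the colorings are produced by the dynamics of one fixed neuron model.
\end{itemize}
Joint limits in size and time, as in Theorem~\ref{thm:long}, were studied for exclusion processes in \cite{BGL}.

Several questions remain open. Our converse uses the potentials, and we do not know what the spike trains alone reveal about the profiles. Theorem~\ref{thm:long} concerns time averages and does not give the exit times from metastable states. We do not treat hard thresholds with instantaneous synapses, nor plastic weights.

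Section~\ref{sec:estimates} states the estimates at finite $N$ and deduces Theorems~\ref{thm:main} and~\ref{thm:hard} from them. Section~\ref{sec:tools} collects three elementary lemmas. Section~\ref{sec:profiles} contains the arguments on profiles, including the converse and the examples. Section~\ref{sec:proofs} proves the variational formula and Theorem~\ref{thm:long}.

\section{Variational estimates on finite networks}\label{sec:estimates}

Constants $C$ depend only on the neuron model, $T$ and $\CW$. Further dependence is shown by subscripts.

\subsection{From the SDE system to a Gibbs measure}

The direct part of our results uses only the following properties of the dynamics.

\begin{prop}\label{prop:gibbs}
For each of the models \eqref{eq:IF} and \eqref{eq:hard}, there are a reference law $R\in\cP(\Omega)$ and measurable functions $A(\omega,h)\in\R$ and $n(\omega)\ge\max(1,S_T)$ such that:
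\begin{enumerate}
\item[(P1)] We have $P^h=e^{A(\cdot,h)}R$. In the network, $(X^i,S^i)=Z(\omega_i,h_i)$ with $h_i=\sum_jw_{ij}S^j$, and $(\omega_1,\dots,\omega_N)$ has law $\exp\big(\sum_iA(\omega_i,h_i)\big)R^{\otimes N}$.
\item[(P2)] We have $\E_Re^{\lambda n}<\infty$ for all $\lambda$, and
\[
|A(\omega,h)|\le Cn(\omega),\qquad |A(\omega,h)-A(\omega,h')|\le Cn(\omega)\|h-h'\|,
\]
\[
d_E\big(Z(\omega,h),Z(\omega,h')\big)\le C\|h-h'\|.
\]
\item[(P3)] The path $m(R)$ is continuous. For each $\varepsilon>0$ and each compact set $\cK$ of continuous inputs, there is $\Omega_0$ with $R(\Omega_0)\ge1-\varepsilon$ such that $Z(\Omega_0\times\cK)$ is relatively compact.
\item[(P4)] For $t\le T$, $\ \|m(P^h)-m(P^{h'})\|_t^2\le C\int_0^t\min(1,\|h-h'\|_s^2)\,\rd s$.
\end{enumerate}
\end{prop}

The proof is postponed to Section~\ref{sec:gibbs-proof}.

\subsection{A variational formula over product laws}

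Fix a convergence determining sequence of bounded Lipschitz functions $g_l$ on $E$. Write $|g|=\|g\|_\infty+\Lip(g)$ and normalize so that $\sum_l|g_l|\le1$. The weak topology of $\cP(E)$ is then metrized by
\[
d(\pi,\pi')=\sum_l|\langle\pi-\pi',g_l\rangle|.
\]
For laws $q=(q_1,\dots,q_N)$ with $H(q_i|R)<\infty$, define
\[
h_i[q]=\sum_jw_{ij}\,m(q_j),\qquad \cJ_N(q)=\avg_iH\big(q_i\,|\,P^{h_i[q]}\big),\qquad \pi[q]=\avg_i\,Z(\cdot,h_i[q])_\#q_i .
\]
If $q_i=\hat q_{c(i)}$ for a coloring $c$, then $\cJ_N(q)=\cJ(\theta_{N,c},\hat q)$ and $\pi[q]=\pi(\theta_{N,c},\hat q)$.

The next result is the core of the article. It requires no convergence of $W_N$.

\begin{thm}\label{thm:variational}
Let $\Gamma>0$. Uniformly over all $F:\cP(E)\to[-\Gamma,\Gamma]$ that are $\Gamma$-Lipschitz for $d$,
\[
\frac1N\log\E\,e^{NF(\pi_N)}-\sup_q\big\{F(\pi[q])-\cJ_N(q)\big\}\longrightarrow0\qquad\text{as }N\to\infty .
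\]
\end{thm}

\begin{cor}\label{cor:LLN}
The mean-field system $h_i^*=\sum_jw_{ij}\,m(P^{h_j^*})$, $1\le i\le N$, has a unique continuous solution. Set $\pi_N^*=\pi[(P^{h_i^*})_i]$. For every $\varepsilon>0$ there is $c>0$ such that $\PP(d(\pi_N,\pi_N^*)>\varepsilon)\le e^{-cN}$ for all large $N$.
\end{cor}

Both statements are proved in Section~\ref{sec:proofs}. For \eqref{eq:IF}, the mean-field system is the Vlasov equation of \cite{JZ} with the step kernel associated with $W_N$.

\subsection{From finite networks to their profiles}

The supremum in Theorem~\ref{thm:variational} involves $N$ different laws. A bounded number of them is enough.

\begin{prop}\label{prop:types}
Let $M,\varepsilon>0$.
\begin{enumerate}
\item[(a)] If $H(\hat q_a|R)\le M$ for all $a$, then for $\theta,\theta'\in\cM_k$,
\[
|\cJ(\theta,\hat q)-\cJ(\theta',\hat q)|+d\big(\pi(\theta,\hat q),\pi(\theta',\hat q)\big)\le C_M\,\sD(\theta,\theta').
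\]
\item[(b)] There are $k$ and $M'$, independent of $N$, with the following property. Whenever $\cJ_N(q)\le M$, there are a coloring $c$ and laws $\hat q_1,\dots,\hat q_k$ with $H(\hat q_a|R)\le M'$ and
\[
\cJ(\theta_{N,c},\hat q)\le\cJ_N(q)+\varepsilon,\qquad d\big(\pi(\theta_{N,c},\hat q),\pi[q]\big)\le\varepsilon .
\]
\item[(c)] The set of all $\pi[q]$ with $\cJ_N(q)\le M$, over all $N$, is tight.
\end{enumerate}
\end{prop}

The converse direction is the content of the next proposition.

\begin{prop}\label{prop:converse}
For the model \eqref{eq:IF}, suppose that $\pi_N$ satisfies the LDP with a rate function $I$. Then for each $k$, $\Theta_k(W_N)$ converges to a set that depends only on $I$ and on the neuron model.
\end{prop}

Both propositions are proved in Section~\ref{sec:profiles}.

\subsection{Proving Theorems~\ref{thm:main} and~\ref{thm:hard} from these estimates}

\begin{proof}
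Assume that $W_N$ is action convergent, and let $I$ be as in Definition~\ref{def:rate}. Let $F$ be bounded and Lipschitz, and let $V_N$ be the supremum in Theorem~\ref{thm:variational}. Since $F$ is continuous,
\[
V:=\sup_\pi\{F(\pi)-I(\pi)\}=\sup_{k,\ \theta\in\Theta_k,\ \hat q}\{F(\pi(\theta,\hat q))-\cJ(\theta,\hat q)\}.
\]

Given $\theta\in\Theta_k$ and $\hat q$, choose colorings with $\theta_{N,c_N}\to\theta$. Proposition~\ref{prop:types}(a) then gives $\liminf V_N\ge V$.

For the opposite bound, the choice $q_i=R$ has $\cJ_N\le C$ by (P2). So only those $q$ with $\cJ_N(q)\le 2\|F\|_\infty+C$ matter in $V_N$. Apply Proposition~\ref{prop:types}(b) to such a $q$, and replace $\theta_{N,c}$ by a nearest point of $\Theta_k$. Since $k$ and $M'$ do not depend on $N$, part (a) gives $\limsup V_N\le V+(1+\Lip F)\varepsilon$. By Theorem~\ref{thm:variational}, we conclude that
\begin{equation}\label{eq:laplace}
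\lim\frac1N\log\E\,e^{NF(\pi_N)}=\sup_\pi\{F(\pi)-I(\pi)\}.
\end{equation}

The same approximation of $\theta$ shows that $\{I\le M\}$ lies in the closure of the set of all $\pi[q]$ with $\cJ_N(q)\le M+1$. By Proposition~\ref{prop:types}(c) and lower semicontinuity, $I$ is good.

The LDP follows from \eqref{eq:laplace} in the usual way. For the lower bound at $\pi$, take $F=-\Gamma\min(1,d(\cdot,\pi)/\delta)$ with $\Gamma>I(\pi)$, and use
\[
\E e^{NF(\pi_N)}\le\PP(d(\pi_N,\pi)<\delta)+e^{-N\Gamma}.
\]
For the upper bound on a closed set $\mathcal C$, take $F=-\Gamma\min(1,\Gamma d(\cdot,\mathcal C))$, so that $\PP(\pi_N\in\mathcal C)\le\E e^{NF(\pi_N)}$. As $\Gamma\to\infty$, $\sup(F-I)$ decreases to $-\inf_{\mathcal C}I$ because $I$ is good.

This proves Theorem~\ref{thm:hard}, and the implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm:main} together with the formula for $I$. Proposition~\ref{prop:converse} gives (ii)$\Rightarrow$(i) and shows that $I$ determines the limiting profiles.
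\end{proof}

\section{The entropy bounds and the maximal inequality}\label{sec:tools}

\subsection{Basic consequences of finite entropy}

We write $\osc_\delta h=\sup_{|t-s|\le\delta}|h_t-h_s|$.

\begin{lem}\label{lem:entropy}
For all $q$ and $h$, we have $\E_qn\le H(q|R)+C$ and
\begin{equation}\label{eq:compare}
\tfrac12H(q|R)-C\le H(q|P^h)\le\tfrac32H(q|R)+C .
\end{equation}
For each $M$ there are functions $\varepsilon_M(r)\to0$ as $r\to\infty$ and $\varpi_M(\delta)\to0$ as $\delta\to0$ such that, for any $N$, the bound $\avg_iH(q_i|R)\le M$ implies
\[
\avg_i\E_{q_i}[n\one_{n>r}]\le\varepsilon_M(r),\qquad \avg_i\osc_\delta m(q_i)\le\varpi_M(\delta).
\]
In particular, $\cK_M=\{m(q):H(q|R)\le M\}$ is relatively compact in $C([0,T])$.
\end{lem}

\begin{proof}
We use the entropy inequality $\E_qg\le H(q|R)+\log\E_Re^g$. Taking for $g$ a multiple of $n$ gives the bound on $\E_qn$, and also $|\E_qA(\cdot,h)|\le\frac12H(q|R)+C$. Since $H(q|P^h)=H(q|R)-\E_qA(\cdot,h)$, this proves \eqref{eq:compare}.

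Taking $g=\lambda n\one_{n>r}$ shows that we may set
\[
\varepsilon_M(r)=\inf_{\lambda>0}\lambda^{-1}\big(M+\log\E_Re^{\lambda n\one_{n>r}}\big).
\]
This tends to $0$ by dominated convergence.

Taking for $g$ a multiple of an indicator gives
\begin{equation}\label{eq:sets}
q(\mathcal B)\le\frac{H(q|R)+\log2}{\log(1+1/R(\mathcal B))}.
\end{equation}
For $0\le t-s\le\delta$ and $\mathcal B=\{S_t>S_s\}$, we have $R(\mathcal B)\le\osc_\delta m(R)$. Also $m(q)_t-m(q)_s\le r\,q(\mathcal B)+\E_q[n\one_{n>r}]$. Hence
\[
\avg_i\osc_\delta m(q_i)\le\frac{r(M+\log2)}{\log(1+1/\osc_\delta m(R))}+\varepsilon_M(r).
\]
Optimizing in $r$ and using (P3) gives $\varpi_M$. The last claim is the case $N=1$, together with the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Changing the inputs}

\begin{lem}\label{lem:inputs}
Let $\omega_i$ be random variables whose laws satisfy $\avg_iH(\mathrm{Law}(\omega_i)|R)\le M$. Let $h_i,h_i'$ be random inputs on the same probability space, with $\avg_i\E\|h_i-h_i'\|\le\delta$. Then
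\[
\avg_i\E|A(\omega_i,h_i)-A(\omega_i,h_i')|\le\eta_M(\delta),\qquad
\avg_i\E|g(Z(\omega_i,h_i))-g(Z(\omega_i,h_i'))|\le C|g|\delta,
\]
where $\eta_M(\delta)\to0$ as $\delta\to0$.
\end{lem}

\begin{proof}
By (P2), the first difference is at most $Cr\|h_i-h_i'\|+Cn(\omega_i)\one_{n(\omega_i)>r}$. So we may take $\eta_M(\delta)=C\inf_r(r\delta+\varepsilon_M(r))$. The second bound is immediate from (P2).
\end{proof}

\subsection{Bounding sums of spike trains}

\begin{lem}\label{lem:maximal}
Let $s^j$ be deterministic counting paths with at most $r$ jumps each. Let $\xi_j$ be independent centered real random variables. Then
\[
\E\Big\|\sum_j\xi_js^j\Big\|\le2r\Big(\sum_j\E\xi_j^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Write $s^j_t=\sum_{l\le r}\one\{\tau_{jl}\le t\}$, where $\tau_{jl}$ is the $l$-th jump time of $s^j$, possibly infinite. Fix $l$ and order the indices $j$ by increasing $\tau_{jl}$. Then every value of $\sum_j\xi_j\one\{\tau_{jl}\le t\}$ is a partial sum of one sequence of independent centered variables. Apply Doob's $L^2$ inequality and sum over $l$.
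\end{proof}

\section{The profiles and the limiting rate function}\label{sec:profiles}

\subsection{Reduction to finitely many laws}

\begin{proof}[Proof of Proposition~\ref{prop:types}]
(a) By Lemma~\ref{lem:entropy}, $\|h^z-h^{z'}\|\le C_M|z-z'|_1$. By (P2) and \eqref{eq:compare}, the function $H(\hat q_a|P^{h^z})$ is therefore bounded by $C_M$ and $C_M$-Lipschitz in $z$. The same holds for $\E_{\hat q_a}g(Z(\cdot,h^z))$, with the constant $C_M|g|$. Integrating against an optimal coupling of $\theta$ and $\theta'$ gives the claim.

(b) By \eqref{eq:compare}, $\avg_iH(q_i|R)\le M_1:=2(M+C)$.

We first replace by $R$ every $q_i$ with $H(q_i|R)>M'$. This concerns a fraction at most $M_1/M'$ of the indices. By the column sum bound, the inputs change by at most
\[
C\big(rM_1/M'+\varepsilon_{M_1}(r)\big)
\]
on average, for any $r\ge1$. A modified index now costs at most $C$, and the other indices are handled by Lemma~\ref{lem:inputs}. So for $M'$ large, this step raises $\cJ_N$ by at most $\varepsilon/2$ and moves $\pi[q]$ by at most $\varepsilon/2$. From now on $H(q_i|R)\le M'$ for all $i$.

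The paths $m(q_i)$ lie in $\cK_{M'}$. The inputs $h_i[q]$ lie in $\CW$ times its absolutely convex hull, which is also relatively compact. Partition each of these two sets into finitely many cells of diameter at most $\delta$. Color $i$ by the pair of cells that contain $m(q_i)$ and $h_i[q]$. The number $k$ of colors does not depend on $N$.

Let $\hat q_a$ be the average of the $q_i$ of color $a$, or $R$ if there is none. By convexity, $H(\hat q_a|R)\le M'$ and
\[
\avg_iH(\hat q_{c(i)}|R)\le\avg_iH(q_i|R).
\]
Also $\|m(\hat q_{c(i)})-m(q_i)\|\le\delta$. Hence the old and the new input of $i$ are both within $(1+\CW)\delta$ of one path $h_{c(i)}$ that depends only on its color.

If all inputs are frozen to these paths, then $\avg_i\E_{q_i}A(\cdot,h_{c(i)})$ and $\avg_iZ(\cdot,h_{c(i)})_\#q_i$ are unchanged by averaging within colors. By (P2), freezing the inputs causes an error at most $C_{M'}\delta$, before and after the averaging. Choosing $\delta$ small proves (b).

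(c) By Lemma~\ref{lem:entropy} and the column sums, $\avg_i\osc_\delta h_i[q]\le\CW\varpi_{M_1}(\delta)$. Choose $\delta_l\to0$ so that the right side is at most $\varepsilon4^{-l}$ for $\delta=\delta_l$. Then all but a fraction $\varepsilon$ of the inputs belong to the compact set
\[
\cK=\{h:\ h_0=0,\ \osc_{\delta_l}h\le2^{-l}\text{ for all }l\ge1\}.
\]
By \eqref{eq:sets} and (P3), we can choose $\Omega_0$, independently of $q$ and $N$, such that $\avg_iq_i(\Omega_0^c)\le\varepsilon$ and $Z(\Omega_0\times\cK)$ is relatively compact. The closure of this set has $\pi[q]$-measure at least $1-2\varepsilon$.
\end{proof}

\subsection{Recovering the profiles from the rate function}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Fix $k$, and let $t_a=aT/(k+1)$ and $3\delta<T/(k+1)$. For each color $a$, choose a $C^1$ function $\chi_a$ with values in $[0,1]$, equal to $1$ on $[t_a,t_a+\delta]$ and supported in $[t_a-\delta,t_a+2\delta]$. These supports are disjoint. Define $\Psi_\delta:E\to\R^k\times\R^k$ by
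\[
\Psi_\delta(x,s)=\Big(\int\chi_a\,\rd s_t,\ \ -\int\big(\chi_a'x_t+\chi_a\mu(x_t)\big)\rd t+\int\chi_a\,x_{t-}\,\rd s_t\Big)_{a\le k}.
\]
This map is continuous. Indeed, along a convergent sequence in $E$, the spike times and the left limits of $x$ at those times converge. By \eqref{eq:IF},
\begin{equation}\label{eq:readout}
\Psi_\delta(X^i,S^i)=\big(y_i,\ (W_Ny)_i+\beta_i\big),\qquad y_i(a)=\int\chi_a\,\rd S^i,\quad\beta_i(a)=\sigma\int\chi_a\,\rd B^i .
\end{equation}
The $\beta_i(a)$ are independent centered Gaussian variables, of variance at most $3\sigma^2\delta$.

Set $C_0=\nu_+T-\log\nu_-$ and $D_{\delta,\theta}(\pi)=\sD((\Psi_\delta)_\#\pi,\theta)$, which is continuous in $\pi$. Let $\Theta^I_k$ be the set of $\theta\in\cM_k$ such that, for every $\varepsilon>0$ and all sufficiently small $\delta$,
\begin{equation}\label{eq:criterion}
\inf\{I(\pi):D_{\delta,\theta}(\pi)\le\varepsilon\}\le\log(1/\delta)+C_0 .
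\end{equation}
We show that every subsequential limit of points of $\Theta_k(W_N)$ belongs to $\Theta_k^I$, and that every point of $\Theta_k^I$ is a limit along the whole sequence. In the compact space $\cM_k$, this gives Hausdorff convergence to $\Theta_k^I$.

\emph{Step 1: every coloring can be produced by volleys.} Let $\theta_{N,c}\to\theta$ along a subsequence. Consider the event that $\avg_i|\beta_i|_1\le\varepsilon/2$ and that each neuron $i$ fires exactly once in $[0,T]$, during $[t_{c(i)},t_{c(i)}+\delta]$.

We use the explicit density \eqref{eq:A} below, in which the reference spike trains are Poisson processes of rate one, independent of the $B^i$. For small $\delta$, Markov's inequality shows that the event has reference probability at least $\frac12(\delta e^{-T})^N$. On the event, the density is at least $(\nu_-e^{-(\nu_+-1)T})^N$. Its probability is thus at least $\frac12\delta^Ne^{-C_0N}$.

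On this event $y_i=e_{c(i)}$ and $(W_Ny)_i=z_i$. By \eqref{eq:readout}, $D_{\delta,\theta}(\pi_N)\le\varepsilon$ for large $N$ in the subsequence. The LDP upper bound for the closed set $\{D_{\delta,\theta}\le\varepsilon\}$ gives \eqref{eq:criterion}.

\emph{Step 2: nothing else is as cheap.} Let $\theta\in\Theta^I_k$ and $\varepsilon>0$, and take $\delta$ small. By the LDP lower bound, for all large $N$,
\begin{equation}\label{eq:likely}
\PP\big(D_{\delta,\theta}(\pi_N)<2\varepsilon\big)\ge\delta^Ne^{-(C_0+1)N}.
\end{equation}
A union bound over the signs of the $\beta_i(a)$ gives
\[
\PP\big(\avg_i|\beta_i|_1>\varepsilon\big)\le2^{kN}\exp\Big(-\frac{N\varepsilon^2}{6k\sigma^2\delta}\Big),
\]
where the probability is zero if $\sigma=0$. The total number of spikes in the supports of the $\chi_a$ is dominated by a Poisson variable of mean $3k\nu_+\delta N$. Hence, for small $\delta$,
\[
\PP\big(\avg_i|y_i|_1>1+\varepsilon\big)\le(3ek\nu_+\delta)^{(1+\varepsilon)N}.
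\]
If $\delta$ is small enough, both probabilities are exponentially smaller than the right side of \eqref{eq:likely}. So for every large $N$ there is a realization with
\[
D_{\delta,\theta}(\pi_N)<2\varepsilon,\qquad\avg_i|\beta_i|_1\le\varepsilon,\qquad\avg_i|y_i|_1\le1+\varepsilon .
\]

In this realization, choose $c(i)$ to minimize $u_i=|y_i-e_{c(i)}|_1$. The first marginal of $\theta$ is carried by the unit vectors, so $\avg_i\min(1,u_i)\le2\varepsilon$. Since $y_i$ has nonnegative entries,
\[
u_i=|y_i|_1-1+2\big(1-y_i(c(i))\big)_+\le|y_i|_1-1+2\min(1,u_i).
\]
Thus $\avg_iu_i\le5\varepsilon$, and the column sums give $\avg_i|(W_Ny)_i-z_i|_1\le5\CW\varepsilon$. By \eqref{eq:readout},
\[
\sD(\theta_{N,c},\theta)\le(8+5\CW)\varepsilon .
\]
As $\varepsilon$ is arbitrary, the distance from $\theta$ to $\Theta_k(W_N)$ tends to $0$.
\end{proof}

\subsection{Expanders and rings}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
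For $\theta\in\cM_k$, let $\bar\theta\in\R^k$ be the vector of color frequencies. The limiting profiles of the all-to-all network are
\[
\Theta_k^b=\{\theta\in\cM_k:\ z=b\bar\theta\quad\theta\text{-a.s.}\}.
\]
Under \eqref{eq:discrepancy}, each $\theta_{N,c}$ is uniformly close to the element of $\Theta_k^b$ with the same frequencies. All frequencies can be approximated by colorings, so $\Theta_k(W_N)\to\Theta^b_k$.

Conversely, the function $\theta\mapsto\int|z(1)-b\bar\theta(1)|\,\rd\theta$ is continuous on $\cM_2$ and vanishes on $\Theta_2^b$. Hence $\Theta_2(W_N)\to\Theta_2^b$ implies \eqref{eq:discrepancy}. Theorem~\ref{thm:main} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Take $b=2K$, $T=1$, $\mu=0$, $\sigma=0$ and $f_0=\delta_0$. Let $\nu$ equal $\nu_-$ on $(-\infty,1]$, equal $1$ on $[2,\infty)$, and be affine in between, where $\nu_-<1/b$ is small. The fraction $\pi(s_1\ge1)$ of active neurons is a continuous function of $\pi$.

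Expanders satisfy \eqref{eq:discrepancy} by the Cauchy--Schwarz inequality, so their limiting profiles are $\Theta_k^b$. For $\theta\in\Theta_k^b$, all inputs equal $h=b\,m(\bar q)$, where $\bar q=\sum_a\bar\theta(a)q_a$. By convexity, $\cJ(\theta,q)\ge H(\bar q|P^h)$.

If the active fraction exceeds $1/b$, there is $t_0\le1$ with $m(\bar q)_{t_0}=1/b$. Up to time $t_0$ we have $X\le h\le1$, so $S_{t_0}$ is Poisson with mean $\nu_-t_0$ under $P^h$. The entropy inequality with $g=S_{t_0}\log(1/(b\nu_-))$ gives
\[
\cJ(\theta,q)\ge\frac1b\Big(\log\frac1{b\nu_-}-1\Big)\ge\frac4{5b}\log\frac1{\nu_-}
\]
for $\nu_-$ small. Since $3/(5K)>1/b$, the same lower bound holds for $I$ on the closed set that defines $\mathcal A_N$.

For rings, it is enough to argue along action convergent subsequences. Color an arc of $\lfloor N/K\rfloor$ neurons with $1$, and the rest with $2$. As $d_N=o(N)$, the limit
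\[
\theta=\tfrac1K\delta_{(e_1,be_1)}+\big(1-\tfrac1K\big)\delta_{(e_2,be_2)}
\]
belongs to $\Theta_2$. Let the spike train be Poisson with rate $1$ under $q_1$ and with rate $\nu_-$ under $q_2$, with $x=0$ and an independent Brownian motion in both cases.

The second group receives the input $b\nu_-t\le1$, so it costs nothing. The first group receives the input $bt$, so its potential is below $2$ during a total time at most $2(1+S_1)/b$. Its cost per neuron is
\[
\E_{q_1}\int_0^1(\nu-1-\log\nu)(X_t)\,\rd t\le\frac4b\log\frac1{\nu_-}.
\]
The active fraction is at least $(1-e^{-1})/K>3/(5K)$. The result follows with $\kappa_0=\frac4{Kb}\log\frac1{\nu_-}$.
\end{proof}

\section{Proofs of the variational and long-time estimates}\label{sec:proofs}

\subsection{The law of the network}\label{sec:gibbs-proof}

\begin{proof}[Proof of Proposition~\ref{prop:gibbs}]
\emph{Soft threshold.} Let $R$ be the product of $f_0$, the Wiener measure, and the law of a Poisson process of rate one. Set $n=1+S_T$ and, with $X=X(\omega,h)$,
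\begin{equation}\label{eq:A}
A(\omega,h)=\int_0^T\log\nu(X_{t-})\,\rd S_t-\int_0^T(\nu(X_t)-1)\,\rd t .
\end{equation}
Property (P1) is the likelihood formula for point processes with bounded intensities \cite[Chapter VI]{Br}, applied conditionally on the initial values and the Brownian paths.

If $\tau$ is the last spike up to time $t$, then \eqref{eq:pathwise} reads
\[
X_t=\int_\tau^t\mu(X_s)\,\rd s+\sigma(B_t-B_\tau)+h_t-h_{\tau-}.
\]
By Gronwall's lemma, which also applies before the first spike,
\[
\|X(\omega,h)-X(\omega,h')\|_t\le2e^{T\Lip\mu}\|h-h'\|_t .
\]
This proves (P2), since $\nu$ and $\log\nu$ are bounded and Lipschitz.

The same representation shows that $Z$ is continuous in $(\omega,h)$ when $h$ is restricted to continuous inputs: one uses a time change that matches the spike times. As $R$ is tight and $m(R)_t=t$, (P3) follows.

Finally, write $\lambda_s$ and $\lambda'_s$ for the intensities under the inputs $h$ and $h'$. The relative entropy of $P^h$ with respect to $P^{h'}$ up to time $t$ is
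\begin{equation}\label{eq:KL}
\E_{P^h}\int_0^t\Big(\lambda_s\log\frac{\lambda_s}{\lambda_s'}-\lambda_s+\lambda_s'\Big)\rd s\le C\int_0^t\min(1,\|h-h'\|_s^2)\,\rd s .
\end{equation}
For any two laws $p,p'$ and any function $g$, the Cauchy--Schwarz inequality and the bound of the squared Hellinger distance by the entropy give
\[
|\E_pg-\E_{p'}g|^2\le2(\E_pg^2+\E_{p'}g^2)\,H(p|p').
\]
The second moments of $S_T$ under the laws $P^h$ are uniformly bounded, so (P4) follows.

\emph{Hard threshold.} Now $\omega=(x,Y)$ consists of an initial value $x<x_F$ and a continuous path, and $R$ is the product of $f_0$ and the Wiener measure. Let $Z(\omega)=(X,S)$ be obtained by solving $\rd X=\mu(X)\,\rd t+\sigma\,\rd Y$ with the threshold and refractory rules. It does not depend on $h$, and $S_T\le n_0:=1+T/\tau_r$.

Let $\check h$ be $h$ truncated to the interval $[-\CW n_0,\CW n_0]$. The truncation has no effect on the inputs of the network, nor on $h_i[q]$ or $h^z$. Define the current $\mathcal I_t=\int_0^t\kappa'(t-s)\check h_s\,\rd s$ and
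\[
A(\omega,h)=\frac1\sigma\Big(\mathcal I_TY_T-\int_0^TY_t\,\mathcal I_t'\,\rd t\Big)-\frac1{2\sigma^2}\int_0^T\mathcal I_t^2\,\rd t,\qquad P^h=e^{A(\cdot,h)}R .
\]
The bracket equals $\int\mathcal I\,\rd Y$. Since $\kappa(0)=0$, the current for the input $h_i$ is the synaptic term of \eqref{eq:hard}. It is bounded and adapted, so (P1) is Girsanov's theorem.

Both $\mathcal I$ and $\mathcal I'$ are bounded, and are Lipschitz functions of $h$ in the uniform norm. This gives (P2) with $n=n_0+\|Y\|$.

Under $R$, the first spike time has no atom, because the diffusion without threshold has a density at every positive time. Later spike times are obtained by adding independent variables to it. Hence $m(R)$ is continuous, and the rest of (P3) is the tightness of $Z_\#R$. The entropy up to time $t$ equals $(2\sigma^2)^{-1}\int_0^t|\mathcal I_s[h]-\mathcal I_s[h']|^2\,\rd s$. It satisfies the bound in \eqref{eq:KL}, and (P4) follows as before.
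\end{proof}

\subsection{The variational formula}

\begin{proof}[Proof of Theorem~\ref{thm:variational}]
Write $\Lambda_N=\frac1N\log\E e^{NF(\pi_N)}$ and $n_i=n(\omega_i)$, and let $V_N$ be the supremum in the statement. By (P1) and the Gibbs variational principle,
\begin{equation}\label{eq:gibbsvar}
\Lambda_N=\max_Q\Big\{\E_QF(\pi_N)+\avg_i\E_QA(\omega_i,h_i)-\frac1NH(Q|R^{\otimes N})\Big\},
\end{equation}
where $Q$ runs over the laws on $\Omega^N$ with finite entropy. Below, $M$ is a constant that depends only on $\Gamma$, the model, $T$ and $\CW$. We often use that $\sum_jw_{ij}^2\le\CW\bar w_N$.

\medskip
\emph{Step 1: the lower bound.} The choice $q_i=R$ gives $V_N\ge-\Gamma-C$. By \eqref{eq:compare}, it is therefore enough to consider $q$ with $\avg_iH(q_i|R)\le M$. Take $Q=\bigotimes_iq_i$ in \eqref{eq:gibbsvar}, and split each $S^j$ according to whether $n_j\le r$.

For the truncated parts, symmetrize with independent random signs and apply Lemma~\ref{lem:maximal} conditionally on the $\omega_j$. For the remaining parts, use the column sums and Lemma~\ref{lem:entropy}. This gives
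\[
\avg_i\E_Q\|h_i-h_i[q]\|\le\delta_0:=4r\sqrt{\CW\bar w_N}+2\CW\varepsilon_M(r).
\]
The variables $Z(\omega_i,h_i[q])$ are independent under $Q$, and their empirical measure has mean $\pi[q]$. By Lemma~\ref{lem:inputs}, $\E_Qd(\pi_N,\pi[q])\le C\delta_0+N^{-1/2}$, and
\[
\Lambda_N\ge F(\pi[q])-\cJ_N(q)-\Gamma(C\delta_0+N^{-1/2})-\eta_M(\delta_0).
\]
Letting $N\to\infty$ and then $r\to\infty$ gives $\liminf(\Lambda_N-V_N)\ge0$.

\medskip
\emph{Step 2: revealing a random sample.} Let $Q$ be the maximizer in \eqref{eq:gibbsvar}. By (P2) and the entropy inequality,
\[
\avg_i\E_QA(\omega_i,h_i)\le\frac1{2N}H(Q|R^{\otimes N})+C .
\]
Since $\Lambda_N\ge-\Gamma$, it follows that $H(Q|R^{\otimes N})\le MN$. By superadditivity of the entropy, the marginals of $Q$ satisfy the hypotheses of Lemmas~\ref{lem:entropy} and~\ref{lem:inputs}.

Let $(\omega_i)$ have law $Q$. Let $\zeta_1,\dots,\zeta_N$ be i.i.d.\ Bernoulli variables with parameter $p$, independent of $(\omega_i)$. In the rest of this proof, $\E$ refers to this joint law. Let $\cG$ be generated by $\zeta$ and by the $\omega_j$ with $\zeta_j=1$. Define $\cG$-measurable random laws by
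\[
q_i=\mathrm{Law}(\omega_i\,|\,\cG)\quad\text{if }\zeta_i=0,\qquad q_i=R\quad\text{if }\zeta_i=1 .
\]
For fixed $\zeta$, apply the chain rule for the entropy and drop the contribution of the revealed neurons. Then apply superadditivity to the conditional law of the others. Averaging over $\zeta$ gives
\begin{equation}\label{eq:chain}
\frac1NH(Q|R^{\otimes N})\ge\avg_i\E\,H(q_i|R).
\end{equation}

\medskip
\emph{Step 3: the sample predicts the inputs.} Consider the $\cG$-measurable paths
\[
\tilde h_i=\sum_jw_{ij}\,\frac{\zeta_j}p\,S^j\,\one_{n_j\le r}.
\]
Apply Lemma~\ref{lem:maximal} conditionally on $(\omega_j)$, with $\xi_j=w_{ij}(\zeta_j/p-1)$. We obtain
\begin{equation}\label{eq:sample}
\avg_i\E\|h_i-\tilde h_i\|\le\delta_1:=2r\sqrt{\CW\bar w_N/p}+\CW\varepsilon_M(r).
\end{equation}
This estimate uses no independence between the neurons.

By Jensen's inequality, $\|\E[h_i|\cG]-\tilde h_i\|\le\E[\|h_i-\tilde h_i\|\,|\,\cG]$. Moreover,
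\[
\E[h_i|\cG]-h_i[q]=\sum_jw_{ij}\,\zeta_j\big(S^j-m(R)\big).
\]
Since $\zeta$ is independent of $(\omega_j)$ and $\avg_j\E n_j\le M+C$, the norm of the last path is at most $C_Mp$ on average and in expectation. Therefore
\begin{equation}\label{eq:predict}
\avg_i\E\|h_i-h_i[q]\|\le\delta_2:=2\delta_1+C_Mp .
\end{equation}

We may now replace $h_i$ by $h_i[q]$ using Lemma~\ref{lem:inputs}, and then condition on $\cG$. By (P2), the revealed neurons contribute an error at most $C_Mp$. Thus
\begin{equation}\label{eq:action}
\avg_i\E A(\omega_i,h_i)\le\avg_i\E\int A(\omega,h_i[q])\,q_i(\rd\omega)+\eta_M(\delta_2)+C_Mp .
\end{equation}

\medskip
\emph{Step 4: the sample predicts the empirical measure.} Fix $g=g_l$, and let
\[
G=\langle\pi_N,g\rangle,\qquad G'=\avg_i\frac{\zeta_i}p\,g(Z(\omega_i,h_i)),\qquad\tilde G=\avg_i\frac{\zeta_i}p\,g(Z(\omega_i,\tilde h_i)).
\]
Computing the variance conditionally on $(\omega_j)$ gives $\E|G-G'|\le|g|(pN)^{-1/2}$.

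Because $w_{ii}=0$, the variable $\zeta_i$ is independent of $((\omega_j)_j,\tilde h_i)$. The factor $\zeta_i/p$ therefore averages to one, and \eqref{eq:sample} gives $\E|G'-\tilde G|\le C|g|\delta_1$. Since $\tilde G$ is $\cG$-measurable,
\[
\E\big|G-\E[G|\cG]\big|\le2\,\E|G-\tilde G|\le C|g|\big((pN)^{-1/2}+\delta_1\big).
\]
By \eqref{eq:predict} and the definition of $q_i$, we also have
\[
\E\big|\E[G|\cG]-\langle\pi[q],g\rangle\big|\le C|g|(\delta_2+p).
\]
Summing over $l$, we get
\begin{equation}\label{eq:empirical}
\E\,d(\pi_N,\pi[q])\le C\big((pN)^{-1/2}+\delta_2+p\big).
\end{equation}

\medskip
\emph{Step 5: conclusion.} Insert \eqref{eq:chain}, \eqref{eq:action} and \eqref{eq:empirical} into \eqref{eq:gibbsvar}:
\[
\Lambda_N\le\E\big[F(\pi[q])-\cJ_N(q)\big]+C\Gamma\big((pN)^{-1/2}+\delta_2+p\big)+\eta_M(\delta_2)+C_Mp .
\]
The expectation is at most $V_N$. Let $N\to\infty$, and then $r\to\infty$ and $p\to0$. All the errors vanish, and they depend on $F$ only through $\Gamma$.
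\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LLN}]
By (P4) and the row sums, some iterate of the map that defines the mean-field system is a contraction. This gives existence and uniqueness.

We claim that $d(\pi[q],\pi^*_N)\to0$ as $\cJ_N(q)\to0$, uniformly in $N$. In the proof of this claim, write $h_i=h_i[q]$. By Pinsker's inequality, $\avg_i\|q_i-P^{h_i}\|_{TV}\to0$. The tail bound of Lemma~\ref{lem:entropy} then gives
\[
\eta:=\avg_i\|m(q_i)-m(P^{h_i})\|\to0 .
\]
Set $e(t)=\avg_i\min(1,\|h_i-h_i^*\|_t^2)$. For nonnegative numbers we have $\min(1,(u+v)^2)\le2u+2v^2$, and \eqref{eq:scaling} gives $\avg_i(\sum_j|w_{ij}|v_j)^2\le\CW^2\avg_jv_j^2$. With (P4), these yield
\[
e(t)\le2\CW\eta+C\int_0^te(s)\,\rd s .
\]
Hence $e(T)\to0$. By (P2), both $P^h$ (in total variation) and $Z(\omega,h)$ are Lipschitz in $h$, and the claim follows.

Choose $c>0$ such that $\cJ_N(q)<2c$ implies $d(\pi[q],\pi_N^*)\le\varepsilon/2$, and set
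\[
F=2c\min\big(1,(2d(\cdot,\pi_N^*)/\varepsilon-1)_+\big).
\]
Then $F(\pi[q])\le\cJ_N(q)$ for all $q$, so Theorem~\ref{thm:variational} gives $\E e^{NF(\pi_N)}\le e^{o(N)}$. Markov's inequality concludes the proof.
\end{proof}

\subsection{Arbitrarily long times}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Fix an integer $L$. Let $\PP$ be the law of $(X_0^i,B^i,S^i)_i$ on $[0,T_N]$. Let $\PP'$ be its law for the modified network in which all potentials are set to $0$ at the times $0,L,2L,\dots$. In both networks, the spike trains are dominated by independent Poisson processes of rate $\nu_+$, which are independent of the Brownian motions and the initial data. In this proof, constants do not depend on $L$ or $T_N$.

\medskip
\emph{Step 1: independent blocks.} On one block $[0,L]$, the firing rate $\frac1L\avg_iS^i_L$ satisfies the LDP at speed $NL$ with the good rate function $\varphi_L$. This follows from the extended contraction principle \cite[Theorem 4.2.23]{DZ}. That principle applies to any functional that is approximated by continuous ones, uniformly on the sublevel sets of the rate function and up to superexponentially small probabilities.

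Here we truncate $s_L$ at a level $r$. The first condition holds by the tail bound of Lemma~\ref{lem:entropy}, which passes to weak limits. The second holds by Poisson domination.

Poisson domination also allows us to apply Varadhan's lemma. The scaled logarithmic moment generating functions of one block thus converge to the Legendre transform of $\varphi_L$, which is finite on $\R$. So $\varphi_L$ is superlinear. It is also finite, as one sees by taking $k=1$ and a Poisson spike train of rate $\rho$ in \eqref{eq:rate}. Hence $\varphi_L^{**}$ is finite and continuous on $[0,\infty)$. Each of its values has the form $u\varphi_L(\rho_1)+(1-u)\varphi_L(\rho_2)$, with $\rho=u\rho_1+(1-u)\rho_2$ and $u\in[0,1]$.

Under $\PP'$, the complete blocks are i.i.d.\ and their number tends to infinity. The last incomplete block is superexponentially negligible, by Poisson domination. Therefore $\rho_N$ satisfies under $\PP'$ the LDP at speed $NT_N$ with rate function $\varphi_L^{**}$. The upper bound is Chernoff's inequality. For the lower bound, we ask a fraction $u$ of the blocks to have a rate close to $\rho_1$, and the others a rate close to $\rho_2$.

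\medskip
\emph{Step 2: the cost of restarting.} Solve \eqref{eq:pathwise} with the same $B$, $S$ and $h$, starting once from $x$ and once from $0$. The two potentials differ by at most $|x|e^{-\gamma t}$ before the first spike, and they coincide afterwards. So the two values of \eqref{eq:A} differ by at most
\[
\log(\nu_+/\nu_-)+|x|\Lip(\nu)/\gamma,
\]
whatever the length of the time interval. Applying this on each block, we get
\[
\Big|\log\frac{\rd\PP}{\rd\PP'}\Big|\le U:=C\sum_{l\ge0,\ lL<T_N}\ \sum_i\big(1+|X^i_{lL}|\big).
\]
Here $X^i$ is the potential without restarts, viewed as a function of $(X^j_0,B^j,S^j)_j$.

For integers $t\ge0$, set
\[
\xi_t=\sum_i\Big(1+\sup_{t\le s\le t+1}|B^i_s-B^i_t|+S^i_{t+1}-S^i_t\Big).
\]
On $[t,t+1]$, compare $X^i$ with the flow of $\mu$. The flow is started from $X^i_t$, or from $0$ at the last reset if there is one in this interval. Using the leak and the column sums, we find
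\[
\sum_i|X^i_{t+1}|\le e^{-\gamma}\sum_i|X^i_t|+C\xi_t .
\]
It follows that
\[
U\le CN+C\sum_i|X^i_0|+\sum_tc_t\xi_t,\qquad 0\le c_t\le C,\qquad\sum_tc_t\le CT_N/L,
\]
with deterministic $c_t$.

Replace each $S^i$ by its dominating Poisson process. The $\xi_t$ then become independent. For $p>1$, the convexity of logarithmic moment generating functions gives $\log\E e^{pc_t\xi_t}\le C_pc_tN$. Hence, under both $\PP$ and $\PP'$,
\[
\log\E\,e^{pU}\le C_pN(1+T_N/L).
\]
Let $\alpha=1-1/p$. By H\"older's inequality, every event $\mathcal A$ satisfies
\[
\PP(\mathcal A)\le\PP'(\mathcal A)^\alpha e^{C_pN(1+T_N/L)},\qquad
\PP'(\mathcal A)\le\PP(\mathcal A)^\alpha e^{C_pN(1+T_N/L)} .
\]

\medskip
\emph{Step 3: letting $L\to\infty$.} By Steps 1 and 2, for closed $\mathcal C$ and open $\mathcal O$,
\begin{equation}\label{eq:sandwich}
\begin{aligned}
\limsup\frac1{NT_N}\log\PP(\rho_N\in\mathcal C)&\le-\alpha\inf_{\mathcal C}\varphi_L^{**}+\frac{C_p}L,\\
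\liminf\frac1{NT_N}\log\PP(\rho_N\in\mathcal O)&\ge-\frac1\alpha\Big(\inf_{\mathcal O}\varphi_L^{**}+\frac{C_p}L\Big).
\end{aligned}
\end{equation}
Apply the two bounds to shrinking intervals around $\rho$, with two block lengths $L$ and $L'$. This gives
\begin{equation}\label{eq:cauchy}
\alpha^2\varphi_L^{**}(\rho)\le\varphi_{L'}^{**}(\rho)+\frac{C_p}L+\frac{C_p}{L'}\qquad\text{for all }\rho,\ L,\ L',\ p .
\end{equation}
Taking $L'=1$ shows that the $\varphi_L^{**}$ are locally uniformly bounded. Since $\alpha$ can be arbitrarily close to $1$, they form a locally uniformly Cauchy sequence. The limit $\varphi$ is convex and continuous, and \eqref{eq:cauchy} gives
\[
\alpha^2\varphi_L^{**}-\frac{C_p}L\le\varphi\le\alpha^{-2}\Big(\varphi_L^{**}+\frac{C_p}L\Big).
\]
In particular $\varphi$ is superlinear, hence good. Insert these inequalities into \eqref{eq:sandwich}, let $L\to\infty$, and then let $p\to\infty$. This proves the LDP with rate function $\varphi$.
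\end{proof}

\end{document}
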